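\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{maintheorem}{Main Theorem}

\newcommand{\con}{\boldsymbol{\alpha}}
\newcommand{\rnd}{\boldsymbol{\beta}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\poly}{\mathrm{poly}}

\title{Tight Approximation of Equal-Pay and Unconstrained Contracts\\ for XOS Rewards}
\author{Claude}
\date{Autonomous unpublished manuscript}

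\begin{document}
\maketitle

\begin{abstract}
We determine how well optimal contracts can be approximated when $n$ agents choose among $m$ combinatorial actions and the reward is an XOS function, accessed by value and demand queries. Feldman, Gal-Tzur, Ponitka and Schlesinger proved a lower bound of $\Omega(n^{1/7})$ for polynomially many queries. The best known upper bound, due to Ezra, Feldman, Molina and Schlesinger, is $O(\sqrt n)$. We improve both bounds and show that the answer is $\Theta(\sqrt{n/\log n})$. In terms of $m$ the answer is $\Theta((m/\log m)^{1/3})$, and with at most $d$ actions per agent it is $\Theta(d)$.

These bounds are special cases of one characterization, which is tight for every division of the actions among the agents and every query budget $2^q$ above a constant multiple of $m^2$. Up to absolute constants, the best approximation ratio is the least integer $r$ such that fewer than $r^2q$ agents have at least $r$ actions. The upper bound is deterministic, and the lower bound allows randomization. Both hold for equal-pay contracts, for unconstrained contracts, and under any cap $\gamma$ on the ratio of two nonzero payments, with constants that do not depend on $\gamma$.
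\end{abstract}

\section{Introduction}

A principal who cannot observe effort can still encourage it by tying pay to results. When the work is done by a team, she must decide whom to pay and how much, and the value of each member's effort depends on what the others do. Algorithmic contract design asks how well such decisions can be made with limited computation \cite{BFNW12,DEFK21,DEFK23,DEFK25}.

Constant-factor approximations are known in two broad settings: XOS rewards when every agent either works or shirks \cite{DEFK23}, and submodular rewards when every agent chooses a set of actions \cite{DEFK25}. Feldman, Gal-Tzur, Ponitka and Schlesinger \cite{FGPS26} obtained both guarantees for \emph{equal-pay} contracts, in which all nonzero payments coincide. They also showed that the two settings cannot be combined. With $n$ agents, XOS rewards and combinatorial actions, polynomially many queries cannot beat a ratio of $\Omega(n^{1/7})$, whether or not equal pay is required \cite[Main Theorem~3]{FGPS26}. Ezra, Feldman, Molina and Schlesinger \cite{EFMS26} later gave an $O(\sqrt n)$-approximation for the larger class of subadditive rewards, where it is optimal \cite{DEFK23}.

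For XOS rewards this leaves a polynomial gap, and two questions:
\begin{enumerate}[noitemsep,topsep=2pt,label=(\textit{\arabic*})]
\item What is the best ratio that polynomially many queries can achieve?
\item How does this ratio change if agents have few actions, or if more queries are allowed?
\end{enumerate}
This paper answers both up to constant factors.

\paragraph{Multi-Agent Combinatorial-Actions Model.}
In the model of \cite{DEFK25}, agent $i$ owns a set $T_i$ of costly actions and may perform any subset of them. If $S$ is the set of all performed actions, the project succeeds with probability $f(S)$. A contract promises agent $i$ a share $\alpha_i$ of the unit reward for success. The principal seeks a contract and a pure Nash equilibrium $S$ that maximize her profit $(1-\sum_i\alpha_i)f(S)$. A contract is \emph{$\gamma$-equal-pay} if its nonzero payments are within a factor $\gamma$ of each other. The cases $\gamma=1$ and $\gamma=\infty$ are equal-pay and unconstrained contracts. We write $m=\sum_i|T_i|$ and $d=\max_i|T_i|$.

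\subsection{Our Results}

The answer is governed by one parameter of the \emph{ownership structure} $(T_1,\dots,T_n)$. For a positive integer $q$, define its \emph{width} as
\begin{equation}\label{eq:width}
\rho_q=\min\bigl\{r\in\{1,2,\dots\} : \text{fewer than $r^2q$ agents have at least $r$ actions}\bigr\}.
\end{equation}
For example, if every agent has exactly $d$ actions, then $\rho_q=1+\min\{d,\lfloor\sqrt{n/q}\rfloor\}$.

\paragraph{Algorithms and Hardness.}
Our first result is an algorithm whose ratio is proportional to the width.

\begin{maintheorem}[Approximation for XOS Rewards; Theorem~\ref{thm:upper}]\label{main:upper}
For XOS rewards and every $\gamma\in[1,\infty]$, a deterministic algorithm finds an $O(\rho_q)$-approximation to the optimal $\gamma$-equal-pay contract with $O(n4^q+m^2)$ value and demand queries.
\end{maintheorem}

The hidden constant does not depend on $\gamma$. Already for binary actions, this removes the factor $O(\gamma)$ lost by the reduction from $\gamma$-equal-pay to equal-pay contracts in \cite{FGPS26}. Our second result is a matching lower bound for each ownership structure.

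\begin{maintheorem}[Hardness for XOS Rewards; Theorem~\ref{thm:lower}]\label{main:lower}
Fix any ownership structure, any $\gamma\in[1,\infty]$, and any $q$ with $2^q\ge m$. For XOS rewards, every randomized algorithm that makes at most $2^q$ value and demand queries has approximation ratio $\Omega(\rho_q)$.
\end{maintheorem}

\paragraph{Tight Bounds.}
Changing $q$ by a constant factor changes $\rho_q$ by at most a constant factor, so the two theorems match. Table~\ref{tab:results} compares the case $q=\Theta(\log m)$ with earlier work.

\begin{maintheorem}[Optimal Ratio; Theorem~\ref{thm:tight} and Corollary~\ref{cor:poly}]
For XOS rewards and every $\gamma\in[1,\infty]$, the best ratio achievable with $2^q$ queries is $\Theta(\rho_q)$ whenever $2^q\ge Cm^2$, where $C$ is an absolute constant. With polynomially many queries, the best ratio is $\Theta(\sqrt{n/\log n})$ as a function of $n$, $\Theta((m/\log m)^{1/3})$ as a function of $m$, and $\Theta(d)$ as a function of $d$.
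\end{maintheorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||c|c||c|}
\hline
Parameter & Previous lower bound & Previous upper bound & This paper\\
\hline\hline
Agents, $n$ & $\Omega(n^{1/7})$ \cite{FGPS26} & $O(\sqrt n)$ \cite{EFMS26} & $\Theta(\sqrt{n/\log n})$\\
\hline
Actions, $m$ & $\Omega(m^{1/10})$ \cite{FGPS26} & $O(\sqrt m)$ \cite{EFMS26} & $\Theta((m/\log m)^{1/3})$\\
\hline
Actions per agent, $d$ & $\Omega(d^{1/3})$ \cite{FGPS26} & $O(1)$ if $d=1$ \cite{DEFK23,FGPS26} & $\Theta(d)$\\
\hline
\end{tabular}
\caption{Approximation ratios for XOS rewards with polynomially many value and demand queries. Each entry holds for equal-pay and for unconstrained contracts. The bound $\Omega(d^{1/3})$ is implicit in the construction of \cite{FGPS26}, and $O(\sqrt m)$ follows from $n\le m$.}
\label{tab:results}
\end{table}

Under combinatorial actions, XOS rewards are therefore strictly easier than subadditive rewards, but only by a factor of order $\sqrt{\log n}$. A polynomial improvement over $\sqrt n$ is expensive: a ratio of $n^{1/2-\varepsilon}$ takes $2^{\Omega(n^{2\varepsilon})}$ queries (Corollary~\ref{cor:exp}). We also show that the ratio $O(\sqrt{n/\log n})$ against the \emph{unconstrained} optimum can be attained in polynomial time by an equal-pay contract (Proposition~\ref{prop:equal}).

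\subsection{Our Techniques}

As observed in \cite{FGPS26}, a demand query charges for actions while the principal pays for agents. A demanded set can thus be spread over more agents than she can afford. Our algorithm has two ways to limit this spread, and our lower bound shows that nothing better is possible.

\paragraph{Agents with Many Actions (Main Theorem~\ref{main:upper}).}
Once the payments are fixed, one demand query finds a good equilibrium. So it suffices to build a short list of contracts, one of which pays enough to a valuable part of the optimal team. The algorithm of \cite{EFMS26} uses disjoint blocks of $\sqrt n$ agents, each paid uniformly. Our list is richer. We split up to $r^2q$ agents into groups of size $r$, and try every way of distributing $q$ units of pay among $q$ consecutive groups. There are at most $n4^q$ such contracts. A packing argument shows that $O(r)$ of them together cover the optimal payments of all but $O(r)$ of these agents. Each remaining agent is handled by a single-agent contract.

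\paragraph{Agents with Few Actions (Main Theorem~\ref{main:upper}).}
Here we include the payment in the price, charging each action as though it belonged to a separate agent. This overcharges an agent with at most $r$ actions by a factor of at most $r$. The prices are a variant of the square-root prices of \cite{DEFK23}, modified so that all payments come from a menu of ratio at most $\gamma$. The width is the value of $r$ at which the two methods together cover all agents.

\paragraph{Hardness (Main Theorem~\ref{main:lower}).}
We keep the form of the reward in \cite{FGPS26}: it is the maximum of a constant, a term that counts active agents, and a term that counts the actions of a hidden team. The analysis there uses two fixed thresholds, one for the number of agents with a cheap action and one for the number of hidden agents among them. We compare these two numbers with each other instead. A query turns out to be useful only if hidden agents are denser among its cheap agents than in the population. A constant-factor excess is already exponentially unlikely. This lets the hidden team be a $\Theta(1/\ell)$ fraction of all agents, and gives a gap of $\Omega(\ell)$ with only $16\ell^2q$ agents and $\ell$ actions each.

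\subsection{Related Work}

\paragraph{Combinatorial Team Contracts.}
Team contracts with binary actions go back to \cite{BFNW12}, and their study for complement-free rewards to \cite{DEFK23}. Combinatorial actions were introduced for one agent in \cite{DEFK21} and for teams in \cite{DEFK25}. For XOS rewards, value queries alone do not give a constant ratio even with binary actions \cite{EFS24}. The scaling argument that we use to produce equilibria is from \cite{DEFK25b}. Recent work rules out a PTAS for gross substitutes rewards with binary actions \cite{FSS26}, and with two agents who have combinatorial actions \cite{EFMS26}.

\paragraph{Fair Contracts.}
The profit lost by insisting on equal pay is a factor of $\Theta(\log n/\log\log n)$ for XOS rewards \cite{FGPS26} and $\Theta(\sqrt n)$ for subadditive rewards \cite{FGPS26,EFMS26}. Ding, Li and Sun \cite{DLS26} study this loss, and its dependence on $\gamma$, for submodular rewards with binary actions. Our concern is the loss caused by limited access to the reward.

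\paragraph{Query Complexity.}
Hiding an additive clause inside an XOS function is an established way to prove demand-query lower bounds; see \cite{BDO12}. Gaining a factor of $\sqrt{\log}$ by searching over unions of prearranged bundles is familiar from combinatorial auctions \cite{HKMT04}, where Qiu and Weinberg \cite{QW24} obtained full tradeoffs between approximation and communication for maximal-in-range mechanisms. Our list of contracts adapts this idea to payments of different sizes that share one budget.

\section{Model and Preliminaries}

\subsection{The Multi-Agent Combinatorial-Actions Setting}

The agents are $A=[n]$. Their action sets $T_1,\dots,T_n$ are nonempty and disjoint, with union $T$. Action $j$ costs $c_j\ge0$. For $S\subseteq T$ and $B\subseteq A$ we write
\[
c(S)=\sum_{j\in S}c_j,\quad S_i=S\cap T_i,\quad S_{-i}=S\setminus T_i,\quad S_B=\bigcup_{i\in B}S_i,\quad A(S)=\{i:S_i\neq\emptyset\}.
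\]
The reward $f:2^T\to[0,1]$ is \emph{XOS}, that is, the maximum of finitely many nonnegative additive functions. In particular, it is monotone and subadditive, and $f(\emptyset)=0$.

\paragraph{Utilities and Equilibrium.}
A contract is a vector $\con\in[0,1]^A$. A set $S\subseteq T$ is an \emph{equilibrium} of $\con$ if
\[
\alpha_if(S)-c(S_i)\ \ge\ \alpha_if(R\cup S_{-i})-c(R)\qquad\text{for all $i\in A$ and $R\subseteq T_i$.}
\]
The \emph{profit} of the pair $(\con,S)$ is $(1-\sum_i\alpha_i)f(S)$. For $\gamma\in[1,\infty]$, a nonnegative vector is \emph{$\gamma$-equal-pay} if the ratio of any two of its positive entries is at most $\gamma$. Let $\OPT_\gamma$ be the largest profit of a $\gamma$-equal-pay contract at one of its equilibria. An algorithm has \emph{ratio} $r$ if it returns such a contract and equilibrium with expected profit at least $\OPT_\gamma/r$.

\paragraph{Access Oracles.}
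The ownership structure and the costs are given explicitly. A \emph{value query} asks for $f(S)$. A \emph{demand query} specifies prices $p_j\ge0$ and receives a \emph{demand set}, which maximizes $f(S)-p(S)$, where $p(S)=\sum_{j\in S}p_j$. We allow infinite prices, since any price above $1$ has the same effect. Negative prices would add no power: one can raise them to zero and then add those actions to the answer. Our algorithms work under any tie-breaking. In the lower bound, ties are broken by a fixed order on sets. In running times, queries and arithmetic operations have unit cost.

\paragraph{Notation.}
We set $0/0=0$ and $x/0=\infty$ for $x>0$. A \emph{power of two} is a number $2^s$ with $s\in\mathbb Z$, and $\log$ is to base $2$.

\subsection{Toolbox}

We begin with three properties of the width.

\begin{observation}\label{obs:width}
Let $q,q',\kappa$ be positive integers.
\begin{enumerate}[noitemsep,topsep=2pt,label=(\roman*)]
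\item $\rho_q>\kappa$ if and only if at least $\kappa^2q$ agents have at least $\kappa$ actions.
\item $\rho_q\le1+\min\{d,\sqrt{n/q},(m/q)^{1/3}\}$.
\item If $4q'\ge q$, then $\rho_{q'}\le2\rho_q$.
\end{enumerate}
\end{observation}
\begin{proof}
If the condition in \eqref{eq:width} holds for $r$, it holds for all larger integers. This gives (i). If $\kappa=\rho_q-1$ is positive, then (i) gives $d\ge\kappa$, $n\ge\kappa^2q$ and $m\ge\kappa^3q$, which proves (ii). For (iii), let $r=\rho_q$. Fewer than $r^2q\le(2r)^2q'$ agents have at least $2r$ actions.
\end{proof}

\paragraph{Equilibria from Demand Queries.}
The \emph{potential} of a contract $\con$ is
\[
\Phi_{\con}(S)=f(S)-\sum_{i\in A}c(S_i)/\alpha_i .
\]
To \emph{try} $\con$ means to find a maximizer of $\Phi_{\con}$ and record the resulting pair and its profit. This takes one demand query, at prices $c_j/\alpha_i$ for $j\in T_i$, and one value query. The following fact is known \cite{DEFK25,DEFK25b}.

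\begin{lemma}[Potential Lemma]\label{lem:potential}
Every maximizer $E$ of $\Phi_{\con}$ is an equilibrium of $\con$. If $\sum_i\alpha_i\le1/2$, then the profit of $(\con,E)$ is at least $\Phi_{\con}(S)/2$ for every $S\subseteq T$.
\end{lemma}
\begin{proof}
The value $\Phi_{\con}(E)\ge\Phi_{\con}(\emptyset)=0$ is finite. So an unpaid agent incurs no cost in $E$, which is a best response. A deviation by a paid agent $i$ changes that agent's utility by $\alpha_i$ times the change in potential, and hence is not profitable. Finally, $f(E)\ge\Phi_{\con}(E)\ge\Phi_{\con}(S)$.
\end{proof}

\paragraph{Single-Agent Contracts.}
A \emph{single-agent pair} pays some share $t$ to one agent $i$ and nothing to the others, and its action set maximizes $tf(S)-c(S)$ over $S\subseteq T_i$. This set is an equilibrium, and the contract is $\gamma$-equal-pay for every $\gamma$. Let $\SA$ be the largest profit of a single-agent pair. We need only a weak form of the single-agent FPTAS of \cite{DEFK25}; Appendix~\ref{app:single} contains a proof.

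\begin{lemma}[\cite{DEFK25}]\label{lem:single}
A single-agent pair with profit at least $\SA/2$ can be found in polynomial time with $O(m^2)$ queries.
\end{lemma}

\section{Approximation of Optimal Equal-Pay and Unconstrained Contracts}\label{sec:upper}

This section proves the upper bound.

\begin{theorem}\label{thm:upper}
There is a deterministic algorithm that, given an XOS instance, $\gamma\in[1,\infty]$ and an integer $q\ge1$, returns a $\gamma$-equal-pay contract and an equilibrium with profit at least $\OPT_\gamma/(11000\rho_q)$. It makes $O(n4^q+m^2)$ queries and runs in time $4^q\cdot\poly(m,q)$.
\end{theorem}

Section~\ref{sec:benchmark} removes the best-paid agent and rounds the optimal payments. Sections~\ref{sec:many} and~\ref{sec:few} treat agents with many and with few actions, and Section~\ref{sec:combine} combines them. Every algorithm below also records the zero contract with the empty action set, so its profit is never negative. We may therefore assume that $\OPT_\gamma>0$.

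\subsection{Rounding the Optimal Contract}\label{sec:benchmark}

Fix a pair $(\con^\star,S^\star)$ that attains $\OPT_\gamma$, and note that $\sum_i\alpha_i^\star<1$. Let $z$ be an agent with the largest payment, let $N=A\setminus\{z\}$, and define
\[
v(B)=f(S^\star_B)\qquad\text{for }B\subseteq A.
\]
The function $v$ is monotone and subadditive. Let $w\le f$ be a nonnegative additive function with $w(S^\star)=f(S^\star)$. No agent gains by dropping all of its actions, so
\begin{equation}\label{eq:dropout}
c(S_i^\star)\ \le\ \alpha_i^\star\bigl(f(S^\star)-f(S^\star_{-i})\bigr)\ \le\ \alpha_i^\star\, w(S_i^\star)\qquad\text{for all }i\in A.
\end{equation}
The first lemma follows the large-agent argument of \cite{DEFK25}.

\begin{lemma}[Removing the Best-Paid Agent]\label{lem:large}
We have $\OPT_\gamma\le2\,\SA+3v(N)$, and $v(\{i\})\le12\,\SA$ for every $i\in N$.
\end{lemma}
\begin{proof}
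Let $t=\alpha_z^\star$ and $t'=(1+t)/2$, and let $S$ maximize $t'f(S)-c(S)$ over subsets of $T_z$. Monotonicity, the equilibrium condition and subadditivity give, in this order,
\[
tf(S)-c(S)\le tf(S\cup S^\star_{-z})-c(S)\le tf(S^\star)-c(S_z^\star)\le tf(S_z^\star)-c(S_z^\star)+v(N).
\]
Subtract this from $t'f(S)-c(S)\ge t'f(S^\star_z)-c(S^\star_z)$. Since $t'-t=1-t'=(1-t)/2$, we obtain
\[
\SA\ \ge\ (1-t')f(S)\ \ge\ \tfrac12(1-t)f(S_z^\star)-v(N).
\]
Therefore $\OPT_\gamma\le(1-t)f(S_z^\star)+v(N)\le2\,\SA+3v(N)$.

Now let $i\in N$. Then $\alpha^\star_i\le1/2$, so \eqref{eq:dropout} gives $c(S_i^\star)\le v(\{i\})/2$. Consider a single-agent pair that pays $3/4$ to $i$. Its action set $S$ satisfies
\[
\tfrac34f(S)\ \ge\ \tfrac34f(S_i^\star)-c(S_i^\star)\ \ge\ \tfrac14v(\{i\}).
\]
Its profit is thus $f(S)/4\ge v(\{i\})/12$.
\end{proof}

The next lemma replaces $\con^\star$ by a more convenient vector. This vector is used only in the analysis and need not be a contract.

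\begin{lemma}[Rounded Payments]\label{lem:round}
There is a $\gamma$-equal-pay vector $\rnd$ whose positive entries are powers of two in $[1/n,2]$, such that $\sum_i\beta_i\le12$ and
\begin{equation}\label{eq:half}
\sum_{i\in B}c(S_i^\star)/\beta_i\ \le\ v(B)/2\qquad\text{for all }B\subseteq A.
\end{equation}
\end{lemma}
\begin{proof}
Set $\beta_i=0$ if $\alpha_i^\star=0$. For the other agents let $a_i=\max\{2\alpha_i^\star,1/n\}$. These numbers lie in $[1/n,2]$, sum to at most $3$, and are within a factor $\gamma$ of each other. Let $a_i'$ be the least power of two that is at least $a_i$.

If $\gamma=\infty$, set $\beta_i=a_i'$. Otherwise let $\gamma'$ be the largest power of two that is at most $\gamma$, and set $\beta_i=\max\{a_i',\,\max_h a_h'/\gamma'\}$. The positive entries are then within a factor $\gamma'$ of each other, and $\max_ha_h'/\gamma'\le4\max_ha_h/\gamma\le4a_i$. In both cases $a_i\le\beta_i\le\min\{2,4a_i\}$, so $\sum_i\beta_i\le12$.

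Since $\beta_i\ge2\alpha_i^\star$, inequality \eqref{eq:dropout} gives $c(S_i^\star)/\beta_i\le w(S_i^\star)/2$. This includes the case $\alpha_i^\star=0$, where $c(S_i^\star)=0$. Summing over $B$ and using $w(S^\star_B)\le v(B)$ proves \eqref{eq:half}.
\end{proof}

Say that a contract $\con$ \emph{covers} $B\subseteq A$ if $\sum_{i\in A}\alpha_i\le1/2$ and $\alpha_i\ge\beta_i$ for all $i\in B$. The following is a form of the scaling-for-existence lemma of \cite{DEFK25b}.

\begin{lemma}[Covering Lemma]\label{lem:cover}
Trying a contract that covers $B$ yields profit at least $v(B)/4$.
\end{lemma}
\begin{proof}
By \eqref{eq:half}, the potential of $S_B^\star$ is at least $v(B)/2$. Apply Lemma~\ref{lem:potential}.
\end{proof}

\subsection{Agents with Many Actions}\label{sec:many}

Algorithm~\ref{alg:group} handles any set $H$ of at most $r^2q$ agents, however many actions they own.

\begin{algorithm}[ht]
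\caption{Distributing $q$ units of pay among consecutive groups}\label{alg:group}
\KwIn{Integers $q,r\ge1$, a bound $\gamma$, and a set $H\subseteq A$ with $|H|\le r^2q$}
Partition $H$ into nonempty groups $H_1,\dots,H_K$ of at most $r$ agents each, with $K\le rq$\;
Let $\delta$ be the power of two with $1/(4rq)<\delta\le1/(2rq)$\;
\ForEach{$x\in\mathbb Z_{\ge0}^K$ with $\sum_gx_g\le q$ whose support lies within $q$ consecutive indices}{
  Let $\con$ pay $x_g\delta$ to each agent of $H_g$, for every $g$, and nothing outside $H$\;
  \lIf{$\con$ is $\gamma$-equal-pay}{try $\con$}
}
\Return the most profitable recorded pair\;
\end{algorithm}

\begin{lemma}\label{lem:many}
Algorithm~\ref{alg:group} makes $O(n4^q)$ queries and returns a $\gamma$-equal-pay contract and an equilibrium whose profit $P_1$ satisfies
\[
v(H\cap N)\ \le\ 576r\cdot\SA+392r\cdot P_1 .
\]
\end{lemma}
\begin{proof}
There are at most $n$ choices for the first of the $q$ consecutive indices, and at most $\binom{2q}{q}\le4^q$ vectors for each. This bounds the number of queries. Every contract considered has total payment at most $qr\delta\le1/2$.

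Call an agent \emph{expensive} if $\beta_i>q\delta$. Since $q\delta>1/(4r)$ and $\sum_i\beta_i\le12$, there are at most $48r$ expensive agents. By Lemma~\ref{lem:large} and subadditivity, the set $X$ of expensive agents in $N$ satisfies $v(X)\le576r\cdot\SA$.

Let $b_g$ be the largest $\beta_i$ among the agents of $H_g$ that are not expensive, or $0$ if there are none. Define the \emph{load} of group $g$ as $s_g=\max\{1,b_g/\delta\}$. Each load is a power of two in $[1,q]$, and hence an integer. The groups are disjoint, so
\begin{equation}\label{eq:load}
\sum_{g=1}^Ks_g\ \le\ K+\frac{12}{\delta}\ <\ 49rq .
\end{equation}
Scan the groups in order and cut them into intervals. Start a new interval whenever the next group would raise the load of the current one above $q$. Let $I_1,\dots,I_J$ be the resulting intervals. Two consecutive intervals have total load above $q$. By \eqref{eq:load}, this implies $\lfloor J/2\rfloor<49r$, so $J\le98r$.

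Fix an interval $I$, and let $B_I$ consist of the agents in its groups that are not expensive. Set $x_g=s_g$ if $g\in I$ and $b_g>0$, and $x_g=0$ otherwise. The load of $I$ is at most $q$ and each group has load at least $1$. Hence $\sum_gx_g\le q$ and $|I|\le q$, so the algorithm considers $x$. Every positive payment in the corresponding contract equals $\max\{\delta,b_g\}$, where $b_g$ is a positive entry of $\rnd$. Taking the maximum with a common number does not increase the ratio of the largest entry to the smallest. The contract is therefore $\gamma$-equal-pay, and it is tried. It covers $B_I$, so $v(B_I)\le4P_1$ by Lemma~\ref{lem:cover}.

Finally, $H\cap N\subseteq X\cup B_{I_1}\cup\dots\cup B_{I_J}$, and subadditivity gives the claim.
\end{proof}

\subsection{Agents with Few Actions}\label{sec:few}

Algorithm~\ref{alg:price} handles any number of agents, as long as each has at most $r$ actions. It assigns a tentative payment $x_j$ to every action. The price of the action is its term $c_j/x_j$ in the potential plus a charge $yx_j$ for the budget it uses.

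\begin{algorithm}[ht]
\caption{Including payments in the prices}\label{alg:price}
\KwIn{An integer $r\ge1$ and a bound $\gamma$}
$Y\gets\{2^sf(\{j\})/(48r) : j\in T,\ s=0,1,\dots,\lfloor\log m\rfloor\}$\;
\ForEach{$y\in Y$ and each power of two $t\in[1/n,2]$}{
  $M\gets\{0\}\cup\{x:\text{$x$ is a power of two and }t\le x\le\min\{\gamma t,1/4\}\}$\;
  For each $j\in T$, let $p_j=\min_{x\in M}(c_j/x+yx)$, and let $x_j$ attain the minimum\;
  Let $R$ be a demand set at prices $p$, listed in any order\;
  Let $U$ be the longest prefix of $R$ with $\sum_{j\in U}x_j\le1/2$\;
  Try the contract with $\alpha_i=\max_{j\in U_i}x_j$, where $\alpha_i=0$ if $U_i=\emptyset$\;
}
\Return the most profitable recorded pair\;
\end{algorithm}

\begin{lemma}\label{lem:few}
Let $F=\{i:|T_i|\le r\}$. Algorithm~\ref{alg:price} makes $O(m^2)$ queries and returns a $\gamma$-equal-pay contract and an equilibrium whose profit $P_2$ satisfies
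\[
v(F\cap N)\ \le\ 576\cdot\SA+768r\cdot P_2 .
\]
\end{lemma}
\begin{proof}
There are $O(m\log^2(2m))=O(m^2)$ iterations, with three queries each. Every contract tried has total payment at most $1/2$, and its positive payments lie in $[t,\gamma t]$.

Let $B=\{i\in F\cap N:\beta_i\le1/4\}$. At most $48$ agents have $\beta_i>1/4$, so Lemma~\ref{lem:large} gives $v(F\cap N)\le576\cdot\SA+v(B)$. It remains to show that $v(B)\le768rP_2$, and we may assume $v(B)>0$.

If $j$ maximizes $f(\{j\})$ over $S_B^\star$, then $f(\{j\})\le v(B)\le mf(\{j\})$. Hence some $y\in Y$ satisfies
\[
\frac{v(B)}{96r}\ <\ y\ \le\ \frac{v(B)}{48r}.
\]
Let $t$ be the smallest positive entry of $\rnd$, or $2$ if there is none. In the iteration with these $y$ and $t$, we have $\beta_i\in M$ for all $i\in B$. Thus $p_j\le c_j/\beta_i+y\beta_i$ for $i\in B$ and $j\in T_i$. Together with \eqref{eq:half} and $|T_i|\le r$, this gives
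\begin{equation}\label{eq:price}
p(S_B^\star)\ \le\ \sum_{i\in B}\frac{c(S_i^\star)}{\beta_i}+yr\sum_{i\in B}\beta_i\ \le\ \frac{v(B)}2+12yr\ \le\ \frac34\,v(B).
\end{equation}
All actions in $R$ have finite prices, and $\alpha_i\ge x_j$ for $j\in U_i$. Therefore
\begin{equation}\label{eq:potU}
\Phi_{\con}(U)\ \ge\ f(U)-\sum_{j\in U}\frac{c_j}{x_j}\ =\ f(U)-p(U)+y\sum_{j\in U}x_j .
\end{equation}

If $U=R$, then $U$ is a demand set. By \eqref{eq:price} and \eqref{eq:potU},
\[
\Phi_{\con}(U)\ \ge\ f(S_B^\star)-p(S_B^\star)\ \ge\ v(B)/4\ \ge\ y/4 .
\]
If $U\ne R$, then $\sum_{j\in U}x_j>1/4$, because every $x_j$ is at most $1/4$. Subadditivity and the optimality of $R$ give $f(U)\ge f(R)-f(R\setminus U)\ge p(U)$. So \eqref{eq:potU} again yields $\Phi_{\con}(U)\ge y/4$.

In both cases Lemma~\ref{lem:potential} shows that $P_2\ge y/8\ge v(B)/(768r)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:combine}

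\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $r=\rho_q$ and $H=\{i:|T_i|\ge r\}$, so that $|H|<r^2q$. Run Algorithm~\ref{alg:group}, Algorithm~\ref{alg:price} and the algorithm of Lemma~\ref{lem:single}, and return the best of the three pairs. The query bound follows from Lemmas~\ref{lem:single}, \ref{lem:many} and~\ref{lem:few}, and each candidate takes $\poly(m,q)$ time.

Let $P$ be the profit obtained. Then $P_1,P_2\le P$ and $\SA\le2P$. Every agent belongs to $H$ or to $F$, so
\[
v(N)\ \le\ (1152r+392r)P+(1152+768r)P\ \le\ 3464rP .
\]
By Lemma~\ref{lem:large}, $\OPT_\gamma\le4P+3\cdot3464rP\le11000rP$.
\end{proof}

\subsection{Equal-Pay Contracts Against the Unconstrained Optimum}

The $O(\sqrt n)$-approximation of \cite{EFMS26} returns an equal-pay contract and competes with $\OPT_\infty$. For XOS rewards, the improved ratio can be achieved with the same feature.

\begin{proposition}\label{prop:equal}
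For XOS rewards, a deterministic polynomial-time algorithm finds an equal-pay contract and an equilibrium with profit $\Omega(\sqrt{\log n/n})\cdot\OPT_\infty$.
\end{proposition}
\begin{proof}
Let $q=\lceil\log(2n)\rceil$, $r=\lceil\sqrt{n/q}\rceil$ and $H=A$. Choose the groups and $\delta$ as in Algorithm~\ref{alg:group}. For each power of two $s\in[1,q]$, split the groups into at most $\lceil r/s\rceil$ windows of at most $sq$ groups. For each window and each choice of at most $q/s$ of its groups, try the contract that pays $s\delta$ to their members. This contract is equal-pay, with total payment at most $qr\delta\le1/2$. The number of choices per window is at most
\[
\sum_{0\le h\le q/s}\binom{sq}{h}\ \le\ s^{2q/s}(1+s^{-2})^{sq}\ \le\ (es^2)^{q/s}\ \le\ e^{2q},
\]
which is polynomial in $n$. Also run the algorithm of Lemma~\ref{lem:single}, and let $P$ be the best profit found.

For the analysis take $\gamma=\infty$, and define expensive agents and loads as in the proof of Lemma~\ref{lem:many}. Let $K_s$ be the number of groups of load $s$. In each window for $s$, divide the groups of load $s$ into batches of $\lfloor q/s\rfloor\ge q/(2s)$ groups, with at most one smaller batch. For each batch, some tried contract covers its agents that are not expensive. By \eqref{eq:load}, the number of batches is at most
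\[
\sum_s\Bigl(\frac rs+1+\frac{2sK_s}{q}\Bigr)\ \le\ 2r+(1+\log q)+98r\ =\ O(r).
\]
The expensive agents in $N$ again contribute at most $576r\cdot\SA$. Lemma~\ref{lem:cover} now gives $v(N)=O(r)P$, and Lemma~\ref{lem:large} gives $\OPT_\infty=O(r)P$.
\end{proof}

\section{Hardness for Equal-Pay and Unconstrained Contracts}\label{sec:lower}

We prove the lower bound in a form that covers all $\gamma$ at once. The algorithm may return any contract, it is credited with the best equilibrium of that contract, and it is compared only with $\OPT_1\le\OPT_\gamma$.

\begin{theorem}\label{thm:lower}
Fix an ownership structure and an integer $q\ge1$ with $2^q\ge m$. Consider a randomized algorithm that makes at most $2^q$ value and demand queries and returns a contract. There is an XOS instance with this ownership structure and $\OPT_1>0$ on which the expected profit of the returned contract, at its best equilibrium, is at most $90\cdot\OPT_1/\rho_q$.
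\end{theorem}

\subsection{The Hard Instances}

Fix an integer $\ell$ with $4\le\ell\le2^q$, and let $k=\ell q$. There are $16\ell^2q$ agents, divided into $k$ \emph{blocks} of $16\ell$ agents. Each agent owns $\ell$ actions, and each action costs $1/(2k)$. The \emph{hidden team} $G$ contains one uniformly random agent from each block, chosen independently. For $S\neq\emptyset$ define
\[
f_0(S)=\max\{k,\ 2|A(S)|\},\qquad f_G(S)=\max\{f_0(S),\ |S_G|\},
\]
and let $f_0(\emptyset)=f_G(\emptyset)=0$.

Both functions are XOS. The term $k$ is the maximum of the additive functions that put weight $k$ on a single action. The term $2|A(S)|$ is the maximum of those that put weight $2$ on one action of each agent. The term $|S_G|$ is additive. Dividing rewards and costs by $32\ell^2q$ puts the rewards in $[0,1]$ and preserves equilibria and ratios, so we work with the unscaled values.

\begin{lemma}[Profit from the Hidden Team]\label{lem:good}
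Under $f_G$, we have $\OPT_1\ge k\ell/2$.
\end{lemma}
\begin{proof}
Pay $1/(2k)$ to each agent of $G$, for a total of $1/2$, and let these agents perform all their actions. The other agents are unpaid and idle, which is a best response. Suppose that $i\in G$ performs $R\subseteq T_i$. Since $(k-1)\ell\ge2k$, the reward is $(k-1)\ell+|R|$. The utility of $i$ is then $(k-1)\ell/(2k)$, whatever $R$ is. So the profile is an equilibrium, and its reward is $k\ell$.
\end{proof}

One definition will serve for value queries, demand queries and the returned contract.

\begin{definition}[Enriched Set]
A set $L$ of agents is \emph{enriched} with respect to $G$ if
\[
\ell\cdot|L\cap G|\ \ge\ \max\{|L|,k\}.
\]
\end{definition}

In words, $L$ contains at least $q$ hidden agents, and their density in $L$ is at least $16$ times their density in $A$.

\begin{lemma}[Enriched Sets Are Rare]\label{lem:rare}
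Any fixed $L\subseteq A$ is enriched with probability at most $5^{-q}$.
\end{lemma}
\begin{proof}
Let $Z=|L\cap G|$ and $\tau=\max\{|L|/\ell,q\}$. The set $L$ is enriched exactly when $Z\ge\tau$. The variable $Z$ is a sum of independent indicators, one per block. Their means $\mu_b$ sum to $|L|/(16\ell)\le\tau/16$. Hence
\[
\mathbb E[16^Z]=\prod_b(1+15\mu_b)\le e^{15\tau/16}\le e^\tau .
\]
By Markov's inequality, $\Pr[Z\ge\tau]\le(e/16)^\tau\le5^{-q}$.
\end{proof}

\subsection{Queries and Contracts Need Enriched Sets}

We associate a set of agents with each action set $S$, price vector $p$ and contract $\con$:
\[
L(S)=A(S),\qquad L(p)=\Bigl\{i:\min_{j\in T_i}p_j\le1\Bigr\},\qquad L(\con)=\Bigl\{i:\alpha_i\ge\frac1{4k}\Bigr\}.
\]
None of these definitions involves $G$.

\begin{lemma}[Queries]\label{lem:queries}
If the set associated with a value or demand query is not enriched, then the query has the same answer under $f_G$ and $f_0$.
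\end{lemma}
\begin{proof}
Consider a value query $S$ with $f_G(S)\ne f_0(S)$. Then $S\neq\emptyset$ and
\[
\ell\cdot|A(S)\cap G|\ \ge\ |S_G|\ >\ \max\{k,2|A(S)|\},
\]
so $L(S)$ is enriched.

Now consider prices $p$, and let $L=L(p)$. Suppose that some demand set $S$ of $f_G$ has $f_G(S)>f_0(S)$. Then $f_G(S)=|S_G|>k$. Removing one action from $S$ lowers $|S_G|$ by at most $1$, and so lowers $f_G(S)$ by at most $1$. Since $S$ is a demand set, all its actions have price at most $1$. Thus $A(S)\subseteq L$, and
\[
k\ <\ f_G(S)\ \le\ \ell\cdot|L\cap G| .
\]
Let $S'$ contain one action of price at most $1$ from each agent of $L$. Then
\[
f_G(S)\ \ge\ f_G(S)-p(S)\ \ge\ f_G(S')-p(S')\ \ge\ 2|L|-|L|\ =\ |L| .
\]
The last two displays show that $L$ is enriched.

So if $L$ is not enriched, every demand set $S$ of $f_G$ satisfies $f_G(S)=f_0(S)$. As $f_0\le f_G$, the functions $f_0-p$ and $f_G-p$ then have the same maximum and the same maximizers. The fixed tie-breaking order selects the same answer for both.
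\end{proof}

\begin{lemma}[Contracts]\label{lem:contracts}
Let $\sum_i\alpha_i\le1$, and let $S$ be an equilibrium of $\con$ under $f_G$ with $f_G(S)>8k$. Then $L(\con)$ is enriched and $f_G(S)\le k\ell$.
\end{lemma}
\begin{proof}
Let $L=L(\con)$, and note that $|L|\le4k$. Singletons have reward $k$, so $|S|\ge2$. Removing one action therefore leaves $S$ nonempty, and lowers each of the three terms of $f_G$ by at most $2$. No agent $i\in A(S)$ gains by dropping an action, so $2\alpha_i\ge1/(2k)$. It follows that $A(S)\subseteq L$ and $f_0(S)\le8k$. Hence
\[
\max\{|L|,k\}\ \le\ 8k\ <\ f_G(S)\ =\ |S_G|\ \le\ \ell\cdot|L\cap G|\ \le\ k\ell. \qedhere
\]
\end{proof}

\begin{lemma}[Expected Profit]\label{lem:expected}
For every randomized algorithm that makes at most $2^q$ queries, there is a team $G$ such that, under $f_G$, the returned contract has expected profit at most $9k$ at its best equilibrium.
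\end{lemma}
\begin{proof}
Fix the random bits of the algorithm and run it on $f_0$. Its queries and its output determine at most $2^q+1$ associated sets, which do not depend on $G$. By Lemma~\ref{lem:rare}, the probability that one of them is enriched is at most
\[
(2^q+1)\,5^{-q}\ \le\ 2^{-q}\ \le\ 1/\ell .
\]
The first inequality holds because $q\ge2$, which follows from $2^q\ge\ell\ge4$.

Suppose that none of these sets is enriched. By Lemma~\ref{lem:queries} and induction on the queries, the run on $f_G$ is identical to the run on $f_0$ and returns the same contract. By Lemma~\ref{lem:contracts}, its profit at every equilibrium is at most $8k$. Here we also use that a contract with total payment above $1$ has no positive profit. For every other $G$, the same lemma bounds the profit by $\max\{8k,k\ell\}$.

The expected profit over $G$ is thus at most $8k+k\ell/\ell=9k$. This bound survives averaging over the random bits, so some fixed $G$ satisfies it.
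\end{proof}

It remains to place these instances inside an arbitrary ownership structure.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $\rho_q\le16$, take zero costs and $f(S)=|S|/m$. Then $\OPT_1=1$, and no profit exceeds $1$.

Otherwise let $\kappa=\rho_q-1$ and $\ell=\lfloor\kappa/4\rfloor$. Then $4\le\ell\le m\le2^q$ and $\rho_q\le4\ell+4\le5\ell$. By Observation~\ref{obs:width}(i), at least $16\ell^2q$ agents have at least $\ell$ actions. Select that many such agents and $\ell$ actions of each, and build the hard instance on them. Every other action gets a positive cost and has no effect on the reward.

The reward remains XOS, and each query to it is answered by one query to the hard instance. The added actions appear in no equilibrium and are of no use in a deviation. Payments to the added agents can only lower the profit. So Lemmas~\ref{lem:good} and~\ref{lem:expected} apply to the extended instance. For some $G$, the expected profit is at most
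\[
9k\ \le\ \frac{18}{\ell}\cdot\OPT_1\ \le\ \frac{90}{\rho_q}\cdot\OPT_1. \qedhere
\]
\end{proof}

\begin{remark}
Lemma~\ref{lem:good} bounds profit from below, while Lemma~\ref{lem:contracts} bounds reward from above. For contracts with total payment at most $1$, the proof therefore applies to every objective that lies between profit and reward. This includes the BEST objectives, for which \cite[Appendix~B]{FGPS26} proves a lower bound of $\Omega(m^{1/10})$.
\end{remark}

\section{The Optimal Approximation Ratio}

We now combine the two bounds. Throughout this section, rewards are XOS and $\gamma\in[1,\infty]$ is arbitrary.

\begin{theorem}\label{thm:tight}
There is an absolute constant $C$ with the following property. For every ownership structure and every integer $q$ with $2^q\ge Cm^2$, the best ratio achievable with $2^q$ value and demand queries lies between $\rho_q/90$ and $22000\rho_q$. This holds for deterministic and for randomized algorithms.
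\end{theorem}
\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bound, apply Theorem~\ref{thm:upper} with $q'=\lceil q/4\rceil$. The algorithm makes $O(m2^{q/2}+m^2)$ queries, which is at most $2^q$ if $C$ is large enough. By Observation~\ref{obs:width}(iii), its ratio is at most $11000\rho_{q'}\le22000\rho_q$.
\end{proof}

\begin{corollary}\label{cor:poly}
A deterministic polynomial-time algorithm achieves ratio
\[
O\Bigl(\min\bigl\{\sqrt{n/\log n},\ (m/\log m)^{1/3},\ d\bigr\}\Bigr)
\]
for $n\ge2$. Every randomized algorithm that makes polynomially many queries has worst-case ratio $\Omega(\sqrt{n/\log n})$ as a function of $n$, $\Omega((m/\log m)^{1/3})$ as a function of $m$, and $\Omega(d)$ as a function of $d$. The constants in the first two lower bounds depend on the polynomial.
\end{corollary}
\begin{proof}
For the upper bound, use Theorem~\ref{thm:upper} with $q=\lceil\log m\rceil$, together with Observation~\ref{obs:width}(ii) and $m\ge n$.

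For the lower bounds, choose $a\ge1$ such that the algorithm makes at most $m^a$ queries whenever $m\ge2$, and let $q=\lceil a\log m\rceil$. By Theorem~\ref{thm:lower} and Observation~\ref{obs:width}(i), its ratio exceeds $\kappa/90$ whenever $\kappa^2q$ agents have at least $\kappa$ actions. We choose the ownership structure as follows.
\begin{itemize}[noitemsep,topsep=2pt]
\item Given large $n$, give every agent $n$ actions. Then $q=O(\log n)$, and we take $\kappa=\lfloor\sqrt{n/q}\rfloor$.
\item Given large $m$, take $\kappa=\lfloor(m/q)^{1/3}\rfloor$ and divide the actions as evenly as possible among $\kappa^2q$ agents.
\item Given $d$, give every agent $d$ actions, choose $n$ with $n\ge d^2\lceil a\log(nd)\rceil$ and $n\ge2$, and take $\kappa=d$.\qedhere
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:exp}
Fix $\varepsilon\in(0,1/2]$. A ratio of $O(n^{1/2-\varepsilon})$ is achievable in time $2^{O(n^{2\varepsilon})}\cdot\poly(m)$. A ratio of $O(n^{1/2-\varepsilon})$ requires $2^{\Omega(n^{2\varepsilon})}$ queries, even when $m=n^2$.
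\end{corollary}
\begin{proof}
The first claim is Theorem~\ref{thm:upper} with $q=\lceil n^{2\varepsilon}\rceil$, together with Observation~\ref{obs:width}(ii). For the second, let the integer $r=\Theta(n^{1/2-\varepsilon})$ be an upper bound on the ratio. Give every agent $n$ actions, and let $q=\lfloor n/(90r)^2\rfloor=\Theta(n^{2\varepsilon})$. For large $n$ we have $2^q\ge m$, and $\rho_q>90r$ by Observation~\ref{obs:width}(i). By Theorem~\ref{thm:lower}, an algorithm with at most $2^q$ queries has ratio greater than $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFNW12}
M.~Babaioff, M.~Feldman, N.~Nisan, and E.~Winter.
Combinatorial agency.
\emph{Journal of Economic Theory}, 147(3), 2012.

\bibitem{BDO12}
A.~Badanidiyuru, S.~Dobzinski, and S.~Oren.
Optimization with demand oracles.
In \emph{EC}, 2012. arXiv:1107.2869.

\bibitem{DLS26}
K.~Ding, B.~Li, and A.~Sun.
Multi-agent non-discriminatory contracts.
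arXiv:2601.16835, 2026.

\bibitem{DEFK21}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Combinatorial contracts.
In \emph{FOCS}, 2021.

\bibitem{DEFK23}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Multi-agent contracts.
In \emph{STOC}, 2023.

\bibitem{DEFK25}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Multi-agent combinatorial contracts.
In \emph{SODA}, 2025.

\bibitem{DEFK25b}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Black-box lifting and robustness theorems for multi-agent contracts.
Preprint, 2025.

\bibitem{EFMS26}
T.~Ezra, M.~Feldman, M.~Molina, and M.~Schlesinger.
Sources of complexity in multi-agent combinatorial contracts.
arXiv:2611.41397, 2026.

\bibitem{EFS24}
T.~Ezra, M.~Feldman, and M.~Schlesinger.
On the (in)approximability of combinatorial contracts.
In \emph{ITCS}, 2024.

\bibitem{FGPS26}
M.~Feldman, Y.~Gal-Tzur, T.~Ponitka, and M.~Schlesinger.
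Equal-pay contracts.
arXiv:2601.15478, 2026.

\bibitem{FSS26}
M.~Feldman, M.~Schlesinger, and S.~Shani.
Settling the complexity landscape of multi-agent contracts with binary actions.
arXiv:2609.34665, 2026.

\bibitem{HKMT04}
R.~Holzman, N.~Kfir-Dahav, D.~Monderer, and M.~Tennenholtz.
Bundling equilibrium in combinatorial auctions.
\emph{Games and Economic Behavior}, 47(1), 2004.

\bibitem{QW24}
F.~V. Qiu and S.~M. Weinberg.
Settling the communication complexity of VCG-based mechanisms for all approximation guarantees.
In \emph{STOC}, 2024. arXiv:2404.00831.

\end{thebibliography}

\appendix

\section{Missing Proof from Section 2}\label{app:single}

\begin{proof}[Proof of Lemma~\ref{lem:single}]
The argument follows the approach of \cite{DEFK25}. Fix an agent $i$, let $h=|T_i|$, and price all other actions at infinity. A best response of $i$ to a share $t>0$ is then a demand set at prices $c_j/t$. Let $(t^\circ,S^\circ)$ be a most profitable single-agent pair for $i$, with profit $P$. It suffices to find a pair with profit at least $P/2$ using $O(h^2)$ queries. If $P=0$, the zero contract with the empty action set will do, so assume $P>0$.

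Let $V(t)=\max_{S\subseteq T_i}\{tf(S)-c(S)\}$. Two queries compute $W=V(1)$. Since $t^\circ f(S^\circ)\ge c(S^\circ)$, we have $P\le f(S^\circ)-c(S^\circ)\le W$. The function $V$ is convex and piecewise linear with at most $2^h$ pieces, and $V(0)=0$. If $S$ is optimal on a piece $[a,b]\subseteq[0,1]$, then
\[
V(b)-V(a)=(b-a)f(S)\le(1-a)f(S)\le P .
\]
Hence $W\le2^hP$.

Let $j$ maximize $f(\{j\})$ over $S^\circ$, so that $0<f(\{j\})\le f(S^\circ)\le hf(\{j\})$. Since $1-t^\circ=P/f(S^\circ)$ and $h<2^h$, we get
\[
2^{-2h}\cdot\frac{W}{f(\{j\})}\ <\ 1-t^\circ\ \le\ \frac{W}{f(\{j\})}.
\]
The algorithm computes a best response to every share $t\in(0,1]$ of the form $1-2^{-s}W/f(\{j'\})$, where $s\in\{1,\dots,2h\}$, $j'\in T_i$ and $f(\{j'\})>0$. It keeps the most profitable pair, and uses $O(h^2)$ queries.

By the last display, one of these shares satisfies $(1-t^\circ)/2\le1-t<1-t^\circ$. Let $S$ be the best response found for it. Adding the optimality conditions of $S$ and $S^\circ$ gives $(t-t^\circ)(f(S)-f(S^\circ))\ge0$. As $t>t^\circ$, it follows that $f(S)\ge f(S^\circ)$, and so $(1-t)f(S)\ge P/2$.
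\end{proof}

\end{document}
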